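\documentclass{amsart}
\usepackage{a4wide,enumerate,amssymb,amsmath,amsthm}

\newtheorem{thme}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\claim}[2]{\par\medskip\noindent\underline{Claim #1}: \emph{#2}\par\medskip\noindent}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Anisotropic reductive groups do admit Tits systems}
\author{Claude}
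\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-commutative reductive group which is anisotropic over a field $k$. It is known that $G(k)$ has no nontrivial split spherical BN-pair. We show that, whatever the field, $G(k)$ has non-split spherical BN-pairs of every positive rank, with infinite buildings. If $k$ has infinite transcendence degree, then every finite Coxeter group without a component of type $H_3$ or $H_4$ occurs as a Weyl group. Over local fields, and for connected non-Abelian compact groups, this is the complete list of Weyl groups of abstract BN-pairs of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

The BN-pair which Borel and Tits \cite{BT} attached to a reductive $k$-group $G$ is trivial exactly when $G$ is \textbf{anisotropic}, by which we mean that $G$ has no proper parabolic $k$-subgroup. Caprace and Marquis \cite{CM} asked whether the abstract group $G(k)$ can then carry some other BN-pair. They proved that the BN-pairs of a compact group are all spherical, and that the split ones have a finite building. They also obtained this finiteness for split spherical BN-pairs of anisotropic groups over perfect fields, and conjectured that such BN-pairs are trivial over any field. Abramenko and Zaremsky \cite{AZ} confirmed this over perfect and local fields, and Prasad \cite[Theorem A]{Prasad} proved it in general.

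These rigidity results all rest on a decomposition $B=(B\cap N)U$, with $U$ nilpotent and normal in $B$. They leave open the question as it stands in the title of \cite{CM}, with no splitting assumed. Zaremsky \cite[\S1]{Zar} raises it again for the norm one group $\SL_1(D)$ of a division algebra. We answer this question for all anisotropic groups over all fields. Over a large class of fields we also determine which Weyl groups occur.

The \textbf{type} of a BN-pair is its Coxeter system $(W,S)$. We call a Coxeter system \textbf{admissible} if $W$ is finite and has no irreducible component of type $H_3$ or $H_4$. By a theorem of Tits \cite{Ti77}, every thick spherical building has admissible type, and hence so does every spherical BN-pair. We say that a BN-pair has \textbf{infinite panels} if $B$ has infinite index in $B\cup BsB$ for each $s\in S$.

We begin with a criterion for abstract groups.

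\begin{thme}\label{1}
Let $\kappa$ be an infinite cardinal and $\Gamma$ be a group of cardinality at most $\kappa$. Suppose that for every subgroup $\Lambda$ generated by fewer than $\kappa$ elements, there is an element $x\in\Gamma$ of infinite order such that $\la\Lambda,x\ra=\Lambda*\la x\ra$. Then $\Gamma$ has a BN-pair with infinite panels of every admissible type.
\end{thme}

Our main result follows by checking this criterion in a quotient of $G(k)$. It applies in particular to all uncountable fields, perfect or not.

\begin{thme}\label{2}
Let $k$ be a field of infinite transcendence degree over its prime field, and $G$ be a non-commutative anisotropic reductive $k$-group. A finite Coxeter system is the type of a BN-pair for $G(k)$ if and only if it is admissible. The BN-pair may be chosen with infinite panels.
\end{thme}

This turns Theorems 1 and 3(1) of \cite{CM} into a classification.

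\begin{thme}\label{3}
Let $\mathcal G$ be a connected non-Abelian compact group, or the group of rational points of a non-commutative anisotropic reductive group over a local field. For a Coxeter system $(W,S)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\mathcal G$ has a BN-pair of type $(W,S)$.
\item $\mathcal G$ has a BN-pair of type $(W,S)$ with infinite panels.
\item $(W,S)$ is admissible.
\end{enumerate}
\end{thme}

For example, the rotation group $\SO(3)$ acts strongly transitively on a thick generalized $m$-gon for every $m\geq3$. It also does so on the building of a split group of type $E_8$.

Our last result makes no assumption on the ground field.

\begin{thme}\label{4}
Let $k$ be any field and $G$ be a non-commutative anisotropic reductive $k$-group. For every $n\geq1$, the group $G(k)$ has a BN-pair of type $(A_1)^n$ with infinite panels.
\end{thme}

An Abelian group has only the trivial BN-pair. Thus an anisotropic reductive group admits a nontrivial spherical Tits system if and only if it is not a torus. In particular, the splitting hypothesis in the conjecture of \cite{CM} is needed for every non-commutative group to which the conjecture applies.

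The proofs owe several ideas to earlier work. Free constructions of generalized polygons and of BN-pairs go back to Tits, see \cite{Ti77} and \cite[11.14]{Ti74}. The latter produces spherical BN-pairs in free groups of infinite rank (compare \cite[Remark 2]{Prasad}). The point of Theorem~\ref{1} is that the group is prescribed, and may have arbitrary subgroups. For Theorem~\ref{2} we use the method developed for identities with constants by Golubchik--Mikhalev \cite{GM}, Tomanov \cite{Tom} and Gordeev \cite{Gor}. Such identities exist when there are two root lengths, and we have to show that anisotropy rules them out in every characteristic. The induction proving Theorem~\ref{4} follows the construction of highly transitive actions by Hull--Osin \cite{HO} and Gelander--Glasner--So\u{\i}fer \cite[\S5]{GGS}. The latter authors treat countable unbounded Zariski dense subgroups of $\SL_2$ over a local field, which essentially covers the case $n=1$ for forms of $\SL_2$ over global fields.

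One would like to have Theorem~\ref{2} over every field, and we have not achieved this. In finite transcendence degree we only obtain the types $(A_1)^n$. For instance, we do not know whether $\SO_3(\QQ)$ has a BN-pair of type $A_2$. The ping-pong argument behind Theorem~\ref{4} controls finitely many cosets of a suitable subgroup $B$. Irreducible types of higher rank seem to require a similar control of double cosets $BhB$.

\subsection*{General conventions}
Reductive groups are connected, compact groups are Hausdorff, and Coxeter systems and BN-pairs have finite rank. Actions on buildings preserve types, and no continuity is required of them.

\section{Proof of Theorem 1}

\subsection{Heuristic sketch}
We exhaust $\Gamma$ by a chain of small subgroups, and let the building grow along with them. Two operations are needed. The first extends a given action to an arbitrary overgroup, on a larger building. The second extends it to a free product with $\ZZ$, so that the new generator maps one prescribed apartment onto another. For dihedral types, both are performed on graphs of large girth. For crystallographic types, we gain the necessary room by letting the group act on the field of coordinates.

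\subsection{Models}
A \textbf{frame} of a spherical building is an ordered pair of opposite chambers. An action on a thick spherical building is strongly transitive if and only if it is transitive on frames. In that case it defines a BN-pair with the given building (see \cite[Ch.~6]{AB}).

Fix an irreducible admissible Coxeter system $(W,S)$. For a group $\Lambda$, we define a \textbf{$\Lambda$-model} $X$ and its building $\Delta(X)$ as follows.

Suppose first that $(W,S)$ is the Weyl group of a simple algebraic group $L$ over $\overline\QQ$, and fix a Borel subgroup $B_L$ of $L$. A $\Lambda$-model is a field $F\supseteq\overline\QQ$ together with a homomorphism $\Lambda\to L(F)\rtimes\Aut(F/\overline\QQ)$. This amounts to an action of $\Lambda$ on $F$ over $\overline\QQ$, and elements $c_\lambda\in L(F)$ such that $c_{\lambda\mu}=c_\lambda\,\lambda(c_\mu)$. The building is that of $L(F)$, with the action
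$$\lambda\cdot gB_L(F)=c_\lambda\,\lambda(g)B_L(F).$$
If $\Lambda\leq\Lambda'$, a $\Lambda'$-model $(F',c')$ \textbf{extends} $(F,c)$ if $F\subseteq F'$, this inclusion is $\Lambda$-equivariant, and $c'_\lambda=c_\lambda$ for all $\lambda\in\Lambda$.

Otherwise, $W$ is dihedral of order $2m$ with $m\geq5$. A $\Lambda$-model is then a generalized $m$-gon with infinite valencies, together with an action of $\Lambda$, and it is its own building. We view it as a bipartite graph of girth $2m$ and diameter $m$, with a fixed $2$-colouring. A $\Lambda'$-model \textbf{extends} it if it contains it, $\Lambda$-equivariantly, as a coloured subgraph.

In both cases $\Delta(X)$ has infinite panels, and an extension of models induces an equivariant embedding of buildings which maps frames to frames. The union of a chain of models is a model for the union of the groups, and its building is the union of the buildings. We write $|X|$ for the cardinality of the underlying field or graph.

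\begin{prop}\label{prop models}
The trivial group has a countable model. Moreover, for every $\Lambda$-model $X$:
\begin{enumerate}[(i)]
\item If $\Lambda\leq\Lambda'$, then $X$ extends to a $\Lambda'$-model $X'$.
\item If $\phi,\phi'$ are frames of $\Delta(X)$ and $\Lambda'=\Lambda*\la t\ra$ with $\la t\ra\cong\ZZ$, then $X$ extends to a $\Lambda'$-model $X'$ in which $t\phi=\phi'$.
\end{enumerate}
In both statements one may take $|X'|\leq\max(|X|,|\Lambda'|)$.
\end{prop}

We prove this in the next two subsections.

\subsection{Generalized polygons}
The following is a variant of the usual free completion. The graph need not be connected.

\begin{lemma}\label{lemma completion}
Let $Y$ be a nonempty bipartite graph of girth at least $2m$, with a colour-preserving action of $\Lambda$. Then $Y$ embeds equivariantly in a $\Lambda$-model of cardinality $\max(|Y|,\aleph_0)$.
\end{lemma}

\begin{proof}
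Call two vertices \emph{compatible} if their colours are those of the ends of a path of length $m-1$. Form a graph $Y^+$ by attaching a pendant edge at each vertex of $Y$, and a new path of length $m-1$ between each unordered pair of compatible vertices whose distance exceeds $m$ (possibly being infinite). The action of $\Lambda$ extends canonically to $Y^+$.

A cycle of $Y^+$ using exactly one new path has length at least $(m-1)+(m+1)$. A cycle using exactly two has length greater than $2m-2$, since the two paths do not have the same pair of ends, and this length is even. A cycle using three or more has length at least $3(m-1)\geq2m$. So $Y^+$ has girth at least $2m$.

The union of the chain $Y\subset Y^+\subset Y^{++}\subset\cdots$ has infinite valencies and girth at least $2m$. Compatible vertices in it are at distance at most $m-1$. Passing to a neighbour, we see that all other pairs are at distance at most $m$. The union is therefore a generalized $m$-gon.
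\end{proof}

\begin{lemma}\label{lemma gluing}
If two graphs $Y_1,Y_2$ of girth at least $2m$ are glued along a $2m$-cycle $A$, the resulting graph has girth at least $2m$.
\end{lemma}

\begin{proof}
Consider a cycle contained in neither $Y_1$ nor $Y_2$, and cut it at its vertices lying in $A$. For $i=1,2$, one of the pieces is a path of $Y_i$ joining two distinct vertices of $A$, with no edge and no other vertex in $A$. This path is closed up to a cycle of $Y_i$ by an arc of $A$ of length at most $m$. Each of these two pieces thus has length at least $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop models} for polygons]
Lemma~\ref{lemma completion}, applied to an edge, gives a countable model for the trivial group. To prove (i), apply it to the induced graph $\Lambda'\times_\Lambda X$. This is the disjoint union of copies $\gamma X$ of $X$, indexed by the cosets $\gamma\Lambda$.

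For (ii), let $A,A'$ be the $2m$-cycles containing $\phi,\phi'$, and let $\iota\colon A\to A'$ be the colour-preserving isomorphism with $\iota(\phi)=\phi'$. Let $Y$ be obtained from $\Lambda'\times_\Lambda X$ by identifying $\gamma ta$ with $\gamma\iota(a)$, for all $\gamma\in\Lambda'$ and all vertices and edges $a$ of $A$. Then $\Lambda'$ acts on $Y$, and $t\phi=\phi'$.

The pattern of the gluings is the graph on $\Lambda'/\Lambda$ having an edge from $\gamma\Lambda$ to $\gamma t\Lambda$ for each $\gamma\in\Lambda'$. This is the Bass--Serre tree of $\Lambda'$, viewed as an HNN extension of $\Lambda$ over the trivial group. Hence $Y$ is a directed union of graphs obtained from $X$ by attaching finitely many copies of $X$, one at a time, each along a single $2m$-cycle. So $X$ embeds in $Y$, and $Y$ has girth at least $2m$ by Lemma~\ref{lemma gluing}. We conclude by Lemma~\ref{lemma completion}.
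\end{proof}

\subsection{Semilinear actions}

\begin{proof}[Proof of Proposition~\ref{prop models} for fields]
The field $\overline\QQ$ is a model for the trivial group. For (ii), keep the field $F$ and send $t$ to an element of $L(F)$ mapping $\phi$ to $\phi'$.

For (i), we first make the cocycle $c$ a coboundary. Let $F_1$ be the function field of $L$ over $F$, and let $g\in L(F_1)$ be the generic point. For $\lambda\in\Lambda$, the point $c_\lambda\inv g$ is also generic over $F$, and its coordinates generate $F_1$ over $F$. So the action of $\lambda$ on $F$ extends uniquely to an automorphism of $F_1$ such that $\lambda(g)=c_\lambda\inv g$. Since
$$\lambda(\mu(g))=\lambda(c_\mu)\inv c_\lambda\inv g=c_{\lambda\mu}\inv g,$$
this defines an action of $\Lambda$ on $F_1$. By construction, $c_\lambda=g\,\lambda(g)\inv$.

Next, $\Lambda'\times_\Lambda F_1$ is a disjoint union of fields $\gamma F_1$, one for each coset $\gamma\Lambda$, which $\Lambda'$ permutes by $\overline\QQ$-isomorphisms. Their tensor product over $\overline\QQ$ (the direct limit of the finite tensor products) is a domain, because $\overline\QQ$ is algebraically closed. The group $\Lambda'$ acts on its fraction field $F'$, and the inclusion $F_1\subseteq F'$ is $\Lambda$-equivariant. Setting $c'_\gamma=g\,\gamma(g)\inv$ for $\gamma\in\Lambda'$, we obtain an extension of the required cardinality.
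\end{proof}

\subsection{The transfinite construction}

\begin{proof}[Proof of Theorem~\ref{1}]
Let $(W,S)$ be admissible. By a model we now mean a family of models, one for each irreducible component. Its building is the product of their buildings. A frame of the product is a family of frames of the factors, so Proposition~\ref{prop models} remains valid.

Write $\Gamma=\{\gamma_\alpha\mid\alpha<\kappa\}$. Choose a map $\alpha\mapsto(\beta(\alpha),\nu(\alpha))$ from $\kappa$ onto $\kappa\times\kappa$ whose fibres have cardinality $\kappa$, and are therefore unbounded. We construct a chain of subgroups $\Lambda_\alpha$ and of $\Lambda_\alpha$-models $X_\alpha$ with $|X_\alpha|\leq\kappa$, for $\alpha<\kappa$. As soon as $X_\alpha$ is defined, we list its frames as $(\phi_{\alpha,\nu})_{\nu<\kappa}$, allowing repetitions.

Start with $\Lambda_0=\{1\}$, a countable model $X_0$, and a frame $\phi$ of $\Delta(X_0)$. At limit ordinals, take unions. Given $X_\alpha$, put $\phi'=\phi_{\beta(\alpha),\nu(\alpha)}$ if $\beta(\alpha)\leq\alpha$, and $\phi'=\phi$ otherwise. Choose $x_\alpha$ of infinite order with $\la\Lambda_\alpha,x_\alpha\ra=\Lambda_\alpha*\la x_\alpha\ra$. By (ii), $X_\alpha$ extends to a model for this group in which $x_\alpha\phi=\phi'$. By (i), it extends further to a model $X_{\alpha+1}$ for $\Lambda_{\alpha+1}=\la\Lambda_\alpha,x_\alpha,\gamma_\alpha\ra$. Each step adds two generators, so every $\Lambda_\alpha$ is generated by fewer than $\kappa$ elements and the construction can continue.

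The union $X$ of the $X_\alpha$ is a $\Gamma$-model. Each of its frames is some $\phi_{\beta,\nu}$, and was brought into the orbit of $\phi$ at some step $\alpha\geq\beta$. Thus $\Gamma$ is strongly transitive on $\Delta(X)$.
\end{proof}

\section{Proof of Theorems 2 and 3}

\subsection{Heuristic sketch}
We pass to the image $\Gamma$ of $G(k)$ in an absolutely simple adjoint group $H$. The element $x$ required by Theorem~\ref{1} will be a generic point of $H$. It generates a free product with $\Lambda$ provided that $H$ satisfies no identity with constants in $\Gamma$. A computation of leading terms reduces this to the non-vanishing of certain matrix coefficients. This is where anisotropy is used.

\subsection{The highest short root}\label{setup}
For the moment, $k$ is any field, $K$ is its algebraic closure, and $G$ is a non-commutative anisotropic reductive $k$-group. Algebraic groups are identified with their $K$-points.

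The adjoint group of $G$ has a direct factor $R_{k'/k}H$, where $k'/k$ is finite separable and $H$ is an absolutely simple adjoint $k'$-group \cite[6.21]{BT}. The group $H$ is anisotropic over $k'$. We get a surjective $k'$-homomorphism $\psi\colon G\to H$, and we set
$$\Gamma=\psi(G(k))\leq H(k').$$
A strongly transitive action of $\Gamma$ is also one of $G(k)$, so it suffices to construct BN-pairs for $\Gamma$. Since $G$ is unirational over $k$ \cite[18.2]{Borel}, there are a nonzero polynomial $f\in k[\xi_1,\dots,\xi_l]$ and a dominant $k$-morphism $\pi\colon\{f\neq0\}\to G$.

Choose a maximal torus $T$ of $H$ over $K$ and a system of positive roots. We denote the root groups by $U_\alpha=\{x_\alpha(a)\mid a\in K\}$. If there is only one root length, all roots are called short. Let $V$ be the irreducible $H$-module whose highest weight is the highest short root $\omega$. Its lowest weight is $-\omega$, so it carries a nondegenerate invariant bilinear form $\beta$, which is symmetric or alternating.

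For each short root $\alpha$, fix a nonzero vector $v_\alpha$ of weight $\alpha$. The lines $[v_\alpha]$ all lie in one $H$-orbit, and $\beta(v_\alpha,v_{\alpha'})\neq0$ if and only if $\alpha'=-\alpha$. We abbreviate $v_{\eps\omega}$ to $v_\eps$ for $\eps=\pm1$. Consider the closed, conjugation-invariant set
$$\DDD=\{h\in H\mid\beta(hgv_1,gv_1)=0\text{ for all }g\in H\}.$$
Its elements are those which map no parabolic subgroup of a certain type to an opposite one. They are closely related to the small elements of \cite{Gor} and to the domestic automorphisms of \cite{PVM}, and Claims 1 and 4 below are of a kind familiar from these works.

\begin{prop}\label{prop domestic}
We have $\DDD\cap H(k')=\{1\}$.
\end{prop}

\begin{proof}
We proceed in five steps.

\claim{1}{The set $\DDD$ consists of unipotent elements, and $\DDD\cap U_\alpha=\{1\}$ for every short root $\alpha$.}
Let $\alpha$ be short. The group $\la T,U_\alpha,U_{-\alpha}\ra$ acts on the orbit of $[v_\alpha]$ as on a projective line. This action is $2$-transitive, with kernel $\ker\alpha\leq T$. As $\beta(v_\alpha,v_{-\alpha})\neq0$, two distinct points of this orbit are never orthogonal. Hence $\DDD\cap\la T,U_\alpha,U_{-\alpha}\ra\subseteq\ker\alpha$, which gives the second assertion. It also gives $\DDD\cap T=\{1\}$, since $H$ is adjoint and the short roots generate the root lattice. Finally, the semisimple part of an element lies in the closure of its conjugacy class.

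\claim{2}{Let $q$ be a nondegenerate quadratic form on a $K$-space $E$ of odd dimension at least $3$, with polar form $b$. Let $h\in\SO(q)$ be unipotent, and suppose that $b(he,e)=0$ whenever $q(e)=0$. Then $q(he-e)=0$ for all $e\in E$.}
Here nondegenerate means that the projective quadric is smooth. The polynomial $q$ is irreducible, so $b(he,e)=c\,q(e)$ for some constant $c$. Polarizing, we get $h+h\inv=c$ on $E/\rad b$. As $h$ is unipotent, $c=2$. Thus $q(he-e)=2q(e)-b(he,e)=0$.

\claim{3}{The proposition holds in types $B_n$ and $G_2$.}
In type $B_n$, we have $H=\SO(q)$ for a nondegenerate form $q$ of dimension $2n+1$ over $k'$. In type $G_2$, the group $H$ is the automorphism group of an octonion algebra, and $H\leq\SO(q)$, where $q$ is the norm on the elements of trace zero (see \cite[\S\S25--26]{KMRT}). In both cases $q$ is anisotropic over $k'$, the group $H$ is transitive on the quadric over $K$, and $(V,\beta)$ is $E/\rad b$ with the form induced by $b$. If $h\in\DDD\cap H(k')$, then Claims 1 and 2 give $q(he-e)=0$ for all $e$. Hence $h$ fixes every $k'$-rational vector, and $h=1$.

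\claim{4}{In the other types, if $h\in\DDD\setminus\{1\}$, then $H$ is of type $C_n$ with $n\geq3$ or $F_4$, and $h$ is conjugate to an element of a long root group.}
After conjugation, we may write $h=\prod_{\gamma>0}x_\gamma(a_\gamma)$ with $a_\alpha\neq0$ for some simple root $\alpha$. Indeed, suppose this were impossible. Whenever $h$ lies in a Borel subgroup, it would then lie in the unipotent radicals of the parabolic subgroups of semisimple rank one containing it, and hence in all adjacent Borel subgroups. So $h$ would lie in every Borel subgroup, forcing $h=1$. We order the product by the values of a linear form which is positive and injective on the positive roots, and smallest at $\alpha$.

Let $C$ be the cone spanned by the support $\{\gamma\mid a_\gamma\neq0\}$. For each face of $C$, the subproduct over the roots in that face is the limit at $s=0$ of $\chi(s)h\chi(s)\inv$, for a suitable cocharacter $\chi$. It therefore belongs to $\DDD$. By Claim 1, the extremal rays of $C$ are spanned by long roots. In particular $\alpha$ is long, so the type is $C_n$ or $F_4$.

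Let $\gamma\neq\alpha$ be a positive root with $(\gamma,\alpha)>0$. Then $\gamma-\alpha$ is a positive root, and $\gamma-2\alpha$ is not a root. By the commutator relations, conjugation by $x_{\gamma-\alpha}(s)$ adds $\pm sa_\alpha$ to $a_\gamma$ and leaves the earlier coordinates unchanged. Treating these roots in increasing order, we may assume that $(\gamma,\alpha)\leq0$ for all $\gamma\neq\alpha$ in the support.

Suppose that the support is not $\{\alpha\}$. Then its cone has a two-dimensional face spanned by $\alpha$ and another long root $\gamma$, at an angle of $90$ or $120$ degrees. Any root strictly between them has positive inner product with $\alpha$, and so is not in the support. Hence $h_0=x_\alpha(a_\alpha)x_\gamma(a_\gamma)\in\DDD$. From the usual description of the root systems $C_n$ and $F_4$, there is a Levi subgroup $M\supseteq T$ such that, in standard coordinates $\mu_i$ for its roots,
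\begin{itemize}
\item either $M$ has type $B_2$, with $\alpha=\mu_1-\mu_2$ and $\gamma=\mu_1+\mu_2$,
\item or $M$ has type $B_3$, with $\alpha=\mu_1-\mu_2$ and $\gamma=\mu_2-\mu_3$.
\end{itemize}
Let $M$ act through its adjoint group on a quadratic space $(E,q)$ of dimension $5$ or $7$, with standard basis $e_0,e_{\pm i}$. For $g\in M$, we have $\beta(gv_{\mu_1},v_{\mu_1})\neq0$ if and only if $b(ge_1,e_1)\neq0$. Indeed, relative to a Borel subgroup of $M$ for which $\mu_1$ is dominant, both conditions say that $g$ lies in the Bruhat cell of some $w$ with $w\mu_1=-\mu_1$. So the image of $h_0$ satisfies the hypothesis of Claim~2.

Now take $e=e_{-1}$ in the first case, and $e=e_{-1}+e_3$ in the second. Then $h_0e-e$ is a linear combination of $e_1,e_2,e_{-2}$ in which the coefficients of $e_2$ and $e_{-2}$ are nonzero. Thus $q(h_0e-e)\neq0$, a contradiction.

\claim{5}{In types $C_n$ with $n\geq3$ and $F_4$, no element $h\neq1$ of $H(k')$ is conjugate in $H$ to an element of a long root group.}
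Otherwise, changing $T$, we may assume that $h=x_\theta(1)$, where $\theta$ is the highest root. The coroot $\theta^\vee$ defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ of the Lie algebra of $H$. Here $\fg_{\pm2}$ are the root spaces of $\pm\theta$, and $\fg_{\pm1}\neq0$. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$, and put $Z=d\theta^\vee(1)$.

The map $\Ad(h)-1$ kills $\fg_{\geq1}$ and maps $\fg_{-1}$ onto $\fg_1$. It maps $\fg_0$ onto $\fg_2$, since $d\theta\neq0$ in an adjoint group. It maps a suitable generator of $\fg_{-2}$ into $Z+\fg_2$. Its image is therefore
$$\fn=KZ\oplus\fg_1\oplus\fg_2.$$
This subspace is stable under $P$, and it is defined over $k'$ because $h\in H(k')$. Its scheme-theoretic stabilizer $Q$ is thus a $k'$-subgroup scheme containing $P$. The Lie algebra of $Q$ is $T$-stable and normalizes $\fn$. It contains no root space of negative degree, because $Z$ acts as $-1$ on $\fg_{-1}$ and $[\fg_{-2},\fg_1]=\fg_{-1}$. So it equals $\fg_{\geq0}$, and $Q$ is smooth with identity component $P$. Hence $P$ is defined over $k'$, contradicting anisotropy.

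\medskip
The proposition follows from Claims 3, 4 and 5.
\end{proof}

\begin{lemma}\label{lemma coefficients}
Let $d\in\Gamma$ and $\eps,\eps'\in\{\pm1\}$ with $(d,\eps)\neq(1,\eps')$. Then the function $g\mapsto\beta(dgv_\eps,gv_{\eps'})$ is not identically zero on $H$.
\end{lemma}

\begin{proof}
For $\eps=\eps'$ this is Proposition~\ref{prop domestic}. For $\eps\neq\eps'$, the orbit of $([v_\eps],[v_{\eps'}])$ is dense in $H[v_1]\times H[v_1]$, by density of the big Bruhat cell. The assertion follows since $Hv_1$ spans $V$ and $\beta$ is nondegenerate.
\end{proof}

\subsection{Words with constants}
A \textbf{reduced word} of length $m\geq0$ over a subset $D\subseteq\Gamma$ is an expression
$$w=d_0t^{\eps_1}d_1\cdots t^{\eps_m}d_m\qquad(d_i\in D,\ \eps_i=\pm1)$$
such that $(d_i,\eps_{i+1})\neq(1,-\eps_i)$ for $0<i<m$. Its value at $t=x$ is denoted by $w(x)$.

\begin{lemma}\label{lemma words}
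If $w$ is a reduced word over $\Gamma$ of length $m\geq1$, then $w(x)$ acts nontrivially on $V$ for some $x\in H$.
\end{lemma}

\begin{proof}
As $H$ is irreducible, Lemma~\ref{lemma coefficients} provides $g\in H$ such that the vectors $u_\eps=gv_\eps$ satisfy $\beta(d_iu_{\eps_{i+1}},u_{-\eps_i})\neq0$ for $0<i<m$. Put $p_\eps(u)=\beta(u,u_{-\eps})u_\eps$. Then $d_0p_{\eps_1}d_1\cdots p_{\eps_m}d_m\neq0$.

Let $\chi$ be a regular dominant cocharacter, let $j=\la\omega,\chi\ra>0$, and put $x_s=g\chi(s)g\inv$. As an operator on $V$, the element $x_s^\eps$ is a Laurent polynomial in $s$, whose leading term is a nonzero multiple of $s^jp_\eps$. So the coefficient of $s^{mj}$ in $w(x_s)$ is nonzero, and $w(x_s)$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2}]
Admissibility is necessary by \cite{Ti77}. For the converse, we check the hypothesis of Theorem~\ref{1} for $\Gamma$ with $\kappa=|k|$, which is also the transcendence degree of $k$.

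Let $\Lambda\leq\Gamma$ be generated by fewer than $\kappa$ elements, and fix a basis of $V$. There is a subfield $k_0\subset K$, generated by fewer than $\kappa$ elements, over which $f$, the matrices of the elements of $\Lambda$, and the matrix entries of $\psi\circ\pi$ are defined. Choose $\xi\in k^l$ whose coordinates are algebraically independent over $k_0$, and put $x=\psi(\pi(\xi))\in\Gamma$.

Let $w$ be a reduced word over $\Lambda$ of positive length. By Lemma~\ref{lemma words} and the dominance of $\psi\circ\pi$, the matrix $w(\psi\circ\pi)-1$ has a nonzero entry. This entry is a rational function over $k_0$, so it does not vanish at $\xi$. Thus $w(x)\neq1$. It follows that $x$ has infinite order and that $\la\Lambda,x\ra=\Lambda*\la x\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3}]
Clearly (2) implies (1). By \cite[Theorem 1]{CM}, a compact group has only spherical BN-pairs, so (1) implies (3) when $\mathcal G$ is compact. If $\mathcal G=G(k)$ with $k$ local, let $Z$ be the maximal central $k$-split torus of $G$. Then $G(k)/Z(k)=(G/Z)(k)$ is compact \cite{Prasad82}. Since $B$ is its own normalizer, $Z(k)$ acts trivially on the building of any BN-pair. So (1) implies (3) in this case too.

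Local fields are uncountable, so (3) implies (2) for $G(k)$ by Theorem~\ref{2}. By the Peter--Weyl theorem, a connected non-Abelian compact group maps onto a connected non-Abelian compact Lie group, and hence onto a simple adjoint one. The latter is the group of real points of an anisotropic simple $\RR$-group, and Theorem~\ref{2} applies again.
\end{proof}

\section{Proof of Theorem 4}

\subsection{Heuristic sketch}
By Theorem~\ref{2} we may assume that $k$ is countable. We keep the notation of \S\ref{setup}. Generic points are no longer available, and we replace them by elements which strongly contract the projective space of $V$. The point stabilizers of our actions will be unions of subgroups whose attracting directions form a set of small box dimension. This leaves room for a new element playing ping-pong with the whole subgroup at once. If that element contracts enough, the dimension bound is preserved.

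\subsection{Contracting elements}

\begin{lemma}\label{lemma proximal}
One can choose $T$, the positive roots, and a non-Archimedean absolute value on $K$ which is nontrivial on $k$, so that some $\tau\in\Gamma\cap T$ satisfies $|\alpha(\tau)|>1$ for all positive roots $\alpha$.
\end{lemma}

\begin{proof}
Let $T_G$ be a maximal $k$-torus of $G$. The pair $(G,T_G)$ descends to a finitely generated subfield $k_0\subseteq k$. This field is infinite, since reductive groups over finite fields are quasi-split. So $k_0$ is a finite separable extension of the fraction field of a ring $R$, which is either $\ZZ$ or a polynomial ring in one variable over a field. Let $k_1\subset K$ be a finite Galois extension of this fraction field, containing $k_0$ and splitting $T_G$.

Some prime of $R$ splits completely in $k_1$. To recall the classical argument, let $P$ be the minimal polynomial of a nonzero integral primitive element, and let $d$ be its discriminant. For $r\in R$ of large size or degree, $P(P(0)dr)/P(0)$ is a nonzero non-unit congruent to $1$ modulo $d$. Any of its prime factors splits completely.

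By weak approximation, there are thus a non-Archimedean absolute value on $k_1$ and an element $a\in k_1$ such that $|a|>1$ and $|\sigma a|=1$ for all $\sigma\neq1$ in $\Gal(k_1/k_0)$. Extend this absolute value to $K$. Put $T=\psi(T_G)$, choose a cocharacter $\chi$ of $T_G$ such that $\psi\chi$ is regular, and take the positive roots defined by $\psi\chi$. The product $\prod_\sigma\sigma(\chi(a))$ lies in $T_G(k_0)$. Its image $\tau\in\Gamma$ satisfies $|\alpha(\tau)|=|a|^{\la\alpha,\psi\chi\ra}$.
\end{proof}

We fix these choices. Choose a basis $(e_i)$ of $V$ in which the matrix of $\beta$ is a signed permutation matrix. We give $V$ and $\wedge^2V$ the corresponding sup norms. Then $\|u\|=\max_i|\beta(u,e_i)|$ and $|\beta(u,u')|\leq\|u\|\|u'\|$. The formula
$$\rho([u],[u'])=\frac{\|u\wedge u'\|}{\|u\|\,\|u'\|}$$
defines an ultrametric on the projective space of $V$. Two points at distance $r<1$ are represented by unit vectors whose difference has norm $r$.

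For $d\in\Gamma$, put $c(d)=\|{\wedge^2d}\|/\|d\|^2\in(0,1]$. Put also $\ell(d)=[de_i]$, where $i$ is the first index with $\|de_i\|=\|d\|$. Since $d$ preserves $\beta$, we have $\|d\inv\|=\|d\|$ and $c(d\inv)=c(d)$. For unit vectors $u,u'$, the definitions give
\begin{equation}\label{eq lip}
\rho(d[u],d[u'])\leq\frac{\|{\wedge^2d}\|}{\|du\|\,\|du'\|}\,\rho([u],[u'])
\qquad\text{and}\qquad
\rho(d[u],\ell(d))\leq c(d)\frac{\|d\|}{\|du\|}.
\end{equation}

\subsection{Sparse sets}
We first construct a one-parameter family of elements of $\Gamma$. Clearing a power of $f$ from the denominator of $\psi(\pi(\cdot))v_\eps$, we obtain polynomial maps $F_\eps\colon K^l\to V$. The polynomials
\begin{equation}\label{eq poly}
f,\qquad\beta(F_\eps,z)\quad(0\neq z\in V),\qquad\beta(dF_\eps,F_{\eps'})\quad(d\in\Gamma,\ (d,\eps)\neq(1,\eps'))
\end{equation}
are nonzero, by the irreducibility of $V$ and Lemma~\ref{lemma coefficients}. Their degrees are all less than some integer $M$, so they remain nonzero after the substitution $\xi_i=\xi^{M^i}$. We make this substitution from now on. For each $\xi\in k$ with $f(\xi)\neq0$, we then have an element $g(\xi)\in\Gamma$ such that $g(\xi)[v_\eps]=[F_\eps(\xi)]$ for $\eps=\pm1$.

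Rescale the $F_\eps$ so that their coefficients have norm at most $1$, and let $\nu\geq1$ bound their degrees. The linear maps $z\mapsto\beta(F_\eps,z)$ are injective. So there is $c_0\in(0,1]$ such that $\beta(F_\eps,z)$ always has a coefficient of absolute value at least $c_0\|z\|$. Fix $\varpi\in k$ with $0<|\varpi|<1$, and then $\delta>0$ such that $|\varpi|^{-\nu\delta}<2$.

We call a subset $D\subseteq\Gamma$ \textbf{sparse} if
\begin{enumerate}
\item[(S1)] $\sum_{d\in D}c(d)^\delta<\infty$, and
\item[(S2)] there is a constant $A$ such that, for every $r>0$, the set $\ell(D)$ is covered by at most $1+Ar^{-\delta}$ closed balls of radius $r$.
\end{enumerate}
By (S1), only $O(r^{-\delta})$ elements $d\in D$ satisfy $c(d)>r$.

Finite sets are sparse, and so are subsets and finite unions of sparse sets. If $D$ is sparse and $a,a'\in\Gamma$, then $aDa'$ is sparse as well. Indeed, $\|ada'\|$ is comparable to $\|d\|$, and $c(ada')=O(c(d))$, which gives (S1). Moreover, $\ell(ada')=ad[a'e_i]$, where $\|da'e_i\|$ is comparable to $\|d\|$. By \eqref{eq lip}, the map $a$ is Lipschitz and $\ell(ada')$ is within $O(c(d))$ of $a\ell(d)$. This gives (S2).

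\begin{lemma}\label{lemma transverse}
Let $D=D\inv$ be sparse. There exist $g\in\Gamma$ and $\eta\in(0,1)$ such that unit vectors $u_\eps$ on the lines $g[v_\eps]$ satisfy
$$|\beta(du_\eps,u_{\eps'})|\geq\eta\|d\|\qquad\text{whenever $d\in D$ and $(d,\eps)\neq(1,\eps')$.}$$
\end{lemma}

\begin{proof}
Let $j$ be a large integer and put $r=c_0|\varpi|^{\nu j}$. Cover $\ell(D)$ by $O(r^{-\delta})=o(2^j)$ balls of radius $r$. Let $z$ be a unit vector representing one of the centres. Factorizing the polynomial $\beta(F_\eps,z)$, we get for $|\xi|\leq1$
$$|\beta(F_\eps(\xi),z)|\geq c_0\prod_\zeta|\xi-\zeta|,$$
where $\zeta$ runs over its roots of absolute value at most $1$. Hence $|\beta(F_\eps(\xi),z)|>r$ outside at most $\nu$ closed discs of radius $|\varpi|^j$.

In all, this excludes $o(2^j)$ discs. On the other hand, the $2^j$ closed discs of the same radius centred at the sums $\sum_{i=0}^{j-1}a_i\varpi^i$, with $a_i\in\{0,1\}$, are pairwise disjoint. So, for $j$ large, one of them meets no excluded disc. It contains infinitely many $\xi\in k$ with $f(\xi)\neq0$. For any of these, and $g=g(\xi)$, the ultrametric inequality gives
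$$|\beta(u_\eps,z)|>r\qquad\text{for all unit vectors $z$ with $[z]\in\ell(D)$.}$$

Let $d\in D$ with $c(d)<r^2$, and write $\ell(d\inv)=[d\inv e_i]$. Then $\|du_\eps\|\geq|\beta(u_\eps,d\inv e_i)|>r\|d\|$. By \eqref{eq lip}, the point $d[u_\eps]$ is within $r$ of $\ell(d)$. Therefore
$$|\beta(du_\eps,u_{\eps'})|>r\|du_\eps\|>r^2\|d\|.$$
Only finitely many $d\in D$ satisfy $c(d)\geq r^2$. We choose $\xi$ outside the zeros of the corresponding polynomials $\beta(dF_\eps,F_{\eps'})$ in \eqref{eq poly}, and then take $\eta$ small enough.
\end{proof}

\begin{prop}\label{prop pingpong}
Let $D=D\inv$ be a sparse set containing $1$, and let $\Omega\subset\Gamma$ be finite. There is $x\in\Gamma$ such that:
\begin{enumerate}[(i)]
\item $w(x)\notin\Omega$ for every reduced word $w$ over $D$ of positive length.
\item The values $w(x)$ of all reduced words $w$ over $D$ form a sparse set.
\end{enumerate}
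\end{prop}

\begin{proof}
Take $g,\eta,u_\eps$ from Lemma~\ref{lemma transverse}, and put $p_\eps(u)=\beta(u,u_{-\eps})u_\eps$. This operator has rank one and norm one. Let $\theta\in(0,\eta^2)$ be small. By Lemma~\ref{lemma proximal}, there is a power $x$ of $g\tau g\inv$ such that, for both signs, $x^\eps$ acts on $V$ as a scalar multiple of an operator within $\theta$ of $p_\eps$. In particular $c(x)\leq\theta$.

Let $O_\eps$ be the open ball of radius $\eta$ around $[u_\eps]$. Given a reduced word $w=d_0t^{\eps_1}\cdots t^{\eps_m}d_m$ over $D$, call a point \emph{adapted} to $w$ if it lies in some $O_\eps$ for which $wt^\eps$ is reduced. Such points exist. Set
$$s(w)=\eta^{m+1}\|x\|^m\prod_{i=0}^m\|d_i\|,\qquad b(w)=\eta^{-2(m+1)}\theta^m\prod_{i=0}^mc(d_i).$$
By submultiplicativity, $\|{\wedge^2w(x)}\|\leq b(w)s(w)^2$.

\claim{1}{If $u$ is a unit vector and $[u]$ is adapted to $w$, then $\|w(x)u\|\geq s(w)$. Consequently $c(w(x))\leq b(w)$, and $w(x)[u]$ is within $b(w)$ of $\ell(w(x))$.}
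Let $[u]\in O_\eps$ with $\|u\|=1$, and let $d\in D$ with $(d,\eps)\neq(1,-\eps')$. By Lemma~\ref{lemma transverse} and the ultrametric inequality, $|\beta(du,u_{-\eps'})|\geq\eta\|d\|$. As $\theta/\eta<\eta$, it follows that
$$\|x^{\eps'}du\|\geq\eta\|x\|\|d\|\qquad\text{and}\qquad x^{\eps'}d[u]\in O_{\eps'}.$$
Taking $\eps'=\eps$, we also see that $\|du\|\geq\eta\|d\|$ for every $d\in D$. Reading $w$ from right to left gives the first assertion. The others follow from the bound on $\|{\wedge^2w(x)}\|$ and \eqref{eq lip}.

\claim{2}{If $\theta$ is small enough, then (i) holds and $\sum_wb(w)^\delta<\infty$. In particular the values $w(x)$ satisfy (S1).}
For $m\geq1$ we have $c(w(x))\leq b(w)\leq\theta/\eta^4$. For small $\theta$, this is less than the minimum of $c$ on $\Omega$. Moreover, with $\Sigma=\sum_{d\in D}c(d)^\delta$,
$$\sum_wb(w)^\delta\leq\eta^{-2\delta}\,\Sigma\sum_{m\geq0}\bigl(2(\theta/\eta^2)^\delta\,\Sigma\bigr)^m,$$
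and this is finite for small $\theta$. We now fix $\theta$ and $x$.

\claim{3}{The values $w(x)$ satisfy (S2).}
Let $0<r<1$. By Claim 2 there are $O(r^{-\delta})$ words with $b(w)>r$, and we use one ball for each of them.

For any other word $w$, let $w_j=d_0t^{\eps_1}\cdots t^{\eps_j}d_j$ be its shortest prefix of this form with $b(w_j)\leq r$. Let $p$ be the reduced word obtained from $w_j$ by replacing $d_j$ with $1$, so that $b(w_j)=b(p)c(d_j)$. Either $p=1$, or $p=w_{j-1}t^{\pm1}$ with $b(w_{j-1})>r$. There are thus $O(r^{-\delta})$ possibilities for $p$.

By the proof of Claim 1, the image under $w(x)$ of a point adapted to $w$ has the form $p(x)z_w$, where $z_w=d_j[u]$ and $[u]$ is adapted to $w_j$. This image is within $r$ of $\ell(w(x))$. By \eqref{eq lip},
$$\rho(z_w,\ell(d_j))\leq c(d_j)/\eta\leq r/(\eta b(p)).$$
So, by (S2) for $D$, the points $z_w$ belonging to a given $p$ are covered by at most $1+A(\eta b(p)/r)^\delta$ balls of radius $r/(\eta b(p))$.

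By Claim 1, a unit vector $z$ on the line $z_w$ satisfies $\|p(x)z\|\geq s(w_j)/\|d_j\|=s(p)$. By \eqref{eq lip}, the map $p(x)$ is therefore $b(p)$-Lipschitz on the set of these points. Hence the corresponding points $\ell(w(x))$ are covered by the same number of balls of radius $r/\eta$. Summing over $p$ and using Claim 2, we obtain a cover by $O(r^{-\delta})$ balls of radius $r/\eta$, as required.
\end{proof}

\subsection{Construction of the actions}

\begin{proof}[Proof of Theorem~\ref{4}]
The set $\Gamma$ is not sparse. Otherwise, Proposition~\ref{prop pingpong}(i) with $D=\Gamma$ and $\Omega=\{1\}$ would be contradicted by the word $tx\inv$. It follows that every sparse subgroup has infinite index in $\Gamma$.

A \emph{task} is a pair of families $(a_{ij})$, $(a'_{ij})$ in $\Gamma$, indexed by $1\leq i\leq n$ and $j\in\{1,2\}$. Since $\Gamma$ is countable, we may enumerate the tasks. We construct increasing sequences of sparse subgroups $B_i^q$ and of finite sets $\Omega_q$, for $q\geq0$, such that
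\begin{equation}\label{eq keep}
B_i^{q+1}\cap\Omega_q=B_i^q\cap\Omega_q.
\end{equation}
Start with $B_i^0=\{1\}$. At step $q$, choose for each $i$ a set of $q$ elements lying in distinct left cosets of $B_i^q$. Take $\Omega_q$ large enough to contain the previous finite sets and all the quotients $\gamma\inv\gamma'$ of these elements.

Consider the $q$-th task. If $a_{i1}B_i^q=a_{i2}B_i^q$ or $a'_{i1}B_i^q=a'_{i2}B_i^q$ for some $i$, leave the subgroups unchanged. Otherwise, let $E$ consist of $1$ and all the $a_{ij}$ and $a'_{ij}$. Apply Proposition~\ref{prop pingpong} to the symmetric sparse set $D=\bigcup_iEB_i^qE\inv$ and to $\Omega_q$. With the resulting element $x$, put
$$y_{ij}=(a'_{ij})\inv x\,a_{ij},\qquad B_i^{q+1}=\la B_i^q,y_{i1},y_{i2}\ra.$$

An element of $B_i^{q+1}\setminus B_i^q$ can be written as $b_0y_{ij_1}^{\eps_1}b_1\cdots y_{ij_m}^{\eps_m}b_m$, with $m\geq1$ and $b_0,\dots,b_m\in B_i^q$, and with no subword $y_{ij}^{\eps}\,1\,y_{ij}^{-\eps}$. On substituting for the $y_{ij}$, we obtain the value at $x$ of a word of length $m$ over $D$. This word is reduced. Indeed, a coefficient between opposite powers of $x$ has the form $a_{ij}b\,a_{ij'}\inv$ or $a'_{ij}b\,(a'_{ij'})\inv$ with $b\in B_i^q$, and it is trivial only if $j=j'$ and $b=1$. So $B_i^{q+1}$ is sparse and \eqref{eq keep} holds.

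Let $B_i=\bigcup_qB_i^q$. By \eqref{eq keep}, each set $\Gamma/B_i$ is infinite. The product $\prod_i\Gamma/B_i$ is thus a building of type $(A_1)^n$ with infinite panels. A frame of this building consists of an ordered pair of distinct points in each factor. Any two frames $(a_{ij}B_i)$ and $(a'_{ij}B_i)$ are given by some task, say the $q$-th. The two cosets in each pair were then already distinct modulo $B_i^q$. So the element $x$ chosen at step $q$ satisfies $xa_{ij}B_i=a'_{ij}B_i$ for all $i,j$. Hence $\Gamma$, and therefore $G(k)$, acts strongly transitively on this building.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
Peter Abramenko and Kenneth~S. Brown.
\newblock {\em Buildings: theory and applications}, volume 248 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2008.

\bibitem{AZ}
Peter Abramenko and Matthew C.~B. Zaremsky.
\newblock Some reductive anisotropic groups that admit no non-trivial split spherical $BN$-pairs.
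\newblock arXiv:1108.4913.

\bibitem{Borel}
Armand Borel.
\newblock {\em Linear algebraic groups}, volume 126 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, second edition, 1991.

\bibitem{BT}
Armand Borel and Jacques Tits.
\newblock Groupes r\'eductifs.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 27:55--150, 1965.

\bibitem{CM}
Pierre-Emmanuel Caprace and Timoth\'ee Marquis.
\newblock Can an anisotropic reductive group admit a Tits system?
\newblock {\em Pure Appl. Math. Q.}, 7, 2011. arXiv:0908.2577.

\bibitem{GGS}
Tsachik Gelander, Yair Glasner, and Gregory So\u{\i}fer.
\newblock Maximal subgroups of countable groups, a survey.
\newblock arXiv:1909.09361.

\bibitem{GM}
I.~Z. Golubchik and A.~V. Mikhalev.
\newblock Generalized group identities in classical groups.
\newblock {\em Zap. Nauchn. Sem. LOMI}, 114:96--119, 1982.

\bibitem{Gor}
N.~L. Gordeev.
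\newblock Freedom in conjugacy classes of simple algebraic groups and identities with constants.
\newblock {\em Algebra i Analiz}, 9(4):63--78, 1997.

\bibitem{HO}
Michael Hull and Denis Osin.
\newblock Transitivity degrees of countable groups and acylindrical hyperbolicity.
\newblock {\em Israel J. Math.}, 216, 2016. arXiv:1501.04182.

\bibitem{KMRT}
Max-Albert Knus, Alexander Merkurjev, Markus Rost, and Jean-Pierre Tignol.
\newblock {\em The book of involutions}, volume~44 of {\em Colloquium Publications}.
\newblock Amer. Math. Soc., Providence, RI, 1998.

\bibitem{PVM}
James Parkinson and Hendrik Van~Maldeghem.
\newblock Automorphisms and opposition in spherical buildings of exceptional type, I.
\newblock {\em Canad. J. Math.}, 74, 2022.

\bibitem{Prasad82}
Gopal Prasad.
\newblock Elementary proof of a theorem of Bruhat-Tits-Rousseau and of a theorem of Tits.
\newblock {\em Bull. Soc. Math. France}, 110(2):197--202, 1982.

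\bibitem{Prasad}
Gopal Prasad.
\newblock Weakly-split spherical Tits systems in quasi-reductive groups.
\newblock {\em Amer. J. Math.}, 136, 2014. arXiv:1103.5970.

\bibitem{Ti74}
Jacques Tits.
\newblock {\em Buildings of spherical type and finite BN-pairs}, volume 386 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1974.

\bibitem{Ti77}
Jacques Tits.
\newblock Endliche Spiegelungsgruppen, die als Weylgruppen auftreten.
\newblock {\em Invent. Math.}, 43:283--295, 1977.

\bibitem{Tom}
G.~M. Tomanov.
\newblock Generalized group identities in linear groups.
\newblock {\em Math. USSR-Sb.}, 51(1):33--46, 1985.

\bibitem{Zar}
Matthew C.~B. Zaremsky.
\newblock Division algebras and transitivity of group actions on buildings.
\newblock arXiv:1105.1965.

\end{thebibliography}
\end{document}
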